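\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}

\begin{document}

\title[The second homology of a free pro-$p$-group]
{On the second discrete homology of a free pro-$p$-group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Mikhailov proved that the discrete homology group $H_2(\hat F_p,\ZZ/p)$ of a free pro-$p$-group of finite rank at least two is uncountable. We give a short proof, based on one Artin--Schreier equation and a computation with $3\times 3$ matrices.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. A profinite group $G$ has two second homology groups with coefficients in $\ZZ/p$: the discrete one, which ignores the topology, and the continuous one. They are related by a map
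$$H_2(G,\ZZ/p)\longrightarrow H_2^{\sf cont}(G,\ZZ/p)$$
(see \cite{FKRS}). When $G$ is the pro-$p$-completion $\hat F_p$ of a free group $F$ of finite rank, the target is zero. The source is the subject of \cite[Problem 4.11]{Bousfield77}.

\medskip
\noindent{\bf Problem.} {\em (Bousfield)} Is $H_2(\hat F_p,\ZZ/p)=0$ for every free group $F$ of finite rank?
\medskip

Bousfield \cite{Bousfield92} showed that in rank $\geq 2$ the groups $H_2(\hat F_p,\ZZ/p)$ and $H_3(\hat F_p,\ZZ/p)$ cannot both be countable. Ivanov and Mikhailov \cite{IM18} solved the problem by proving the theorem below. The purpose of this note is to give a simpler proof of it.

\medskip
\noindent{\bf Main Theorem.} If $F$ is free of finite rank at least two, then $H_2(\hat F_p,\ZZ/p)$ is uncountable.
\medskip

The argument also gives the exact cardinality, which is $2^{\aleph_0}$.

The only earlier proof known to us is that of \cite{IM18}. The recent paper \cite{IIKM}, which shows that $H_n(\hat F_p,\ZZ/p)=0$ for $n\geq 3$, refers to it for degree two. That proof compares the discrete and continuous homology of a double lamplighter pro-$p$-group by means of spectral sequences. The size of the kernel comes from a Baire category argument, modelled on \cite{Bousfield92}, showing that $\ZZ/p(\!(x)\!)$ has uncountable degree over a certain subfield $K$. A theorem of Nikolov and Segal \cite{NS} then transfers the result to $\hat F_p$ in rank $\geq 3$, and a lemma of \cite{Bousfield92} handles rank two.

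We use none of these steps. We work in rank two from the start, and our only homological tool is the five term exact sequence. The plan is as follows.

Section 2 recalls two classical facts, with proofs. The first is that every commutator in a pro-$p$-group $G$ with generators $a,b$ has the form $[u,a][w,b]$. The second reduces Main Theorem to finding a central extension $Z\mono E\epi G$, with $Z$ of exponent $p$, such that $Z\cap [E,E]$ is uncountable.

Section 3 concerns the subfield $K\subseteq \ZZ/p(\!(x)\!)$ generated by the powers $t^\alpha$, $\alpha\in\ZZ_p$, of $t=1+x$. We need only one series outside $K$, and we show that $x+x^p+x^{p^2}+\cdots$ is such a series.

In Section 4 this series gives a crossed homomorphism from the free pro-$p$-group on $a,b$ to $K$ which is nonzero but \emph{vanishes on both generators}. From it we build a central extension by $K$. For suitable elements $v_\alpha$, we lift the relations
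\begin{equation}\label{eq_intro}
[v_0,v_\alpha]=[u,a][w,b],\qquad \alpha\in\ZZ_p,
\end{equation}
to this extension. The left side contributes $t^\alpha-t^{-\alpha}$. Because of the vanishing on $a$ and $b$, the right side contributes nothing, and so we never have to compute $u$ and $w$. Thus uncountability comes from the exponents $\alpha$, and the degree of $\ZZ/p(\!(x)\!)$ over $K$ need not be estimated. Section 5 concludes the proof.

Several ingredients are borrowed. The use of a quotient of lamplighter type, the field $K$ and the involution $t^\alpha\mapsto t^{-\alpha}$ all come from \cite{IM18}. The relations \eqref{eq_intro} are akin to the relations $[r,a][s,b]=1$ with which Ivanov and Mikhailov \cite{IM19} treated the rational and pronilpotent completions of $F$. Their argument needs the analogue of $K$ to be countable, and they point out that for this reason it does not apply to $\hat F_p$. Our extension is the usual matrix realization of a cup product of two crossed homomorphisms. What we add is the choice of a crossed homomorphism that kills the generators, and the observation that a single series outside $K$ is then enough.

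\section{Commutators and discrete homology}

We write $[g,h]=ghg^{-1}h^{-1}$ and denote the lower central series of $G$ by $\gamma_i(G)$. From now on homology is always discrete. The first lemma is familiar from the proof of Serre's theorem on subgroups of finite index (see \cite[Ch.~1]{DDMS}).

\begin{Lemma}\label{lemma_commutators}
Let $G$ be a pro-$p$-group topologically generated by $a$ and $b$. Then every element of $[G,G]$ equals $[u,a][w,b]$ for some $u,w\in G$.
\end{Lemma}
\begin{proof}
The elements $[u,a][w,b]$ form a compact, hence closed, subset of $G$. So we may assume that $G$ is a finite $p$-group. We use induction on its nilpotency class $c$, the case $c\leq 1$ being trivial.

Let $c\geq 2$. Since $\gamma_c(G)$ is central, the commutator map $\gamma_{c-1}(G)\times G\to\gamma_c(G)$ is multiplicative in each variable. Hence every element of $\gamma_c(G)$ equals $[u',a][w',b]$ with $u',w'\in\gamma_{c-1}(G)$. By the induction hypothesis for $G/\gamma_c(G)$, every element of $[G,G]$ can be written as
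$$[u,a][w,b]\cdot[u',a][w',b]=[uu',a][ww',b].$$
The equality holds because $[gh,k]=g[h,k]g^{-1}[g,k]$ and the elements $[u',a]$, $[w',b]$ are central.
\end{proof}

\begin{Lemma}\label{lemma_extension}
Let $Z\mono E\epi G$ be a central extension of discrete groups, where $Z$ has exponent $p$. Then $|H_2(G,\ZZ/p)|\geq |Z\cap [E,E]|$.
\end{Lemma}
\begin{proof}
We have $H_1(Z,\ZZ/p)_G=Z$, so the five term exact sequence \cite[VII.6.4]{Brown} contains the segment
$$H_2(G,\ZZ/p)\longrightarrow Z\longrightarrow E/([E,E]E^p).$$
The second map kills $Z\cap[E,E]$, which therefore lies in the image of the first.
\end{proof}

\section{Two facts about the power series $(1+x)^\alpha$}

Put $t=1+x\in\ZZ/p[\![x]\!]$. Since $t^{p^n}=1+x^{p^n}$, the quotient
\begin{equation}\label{eq_quotient}
\ZZ/p[\![x]\!]/(x^{p^n})=\ZZ/p[t]/(t^{p^n}-1)
\end{equation}
is the group algebra of a cyclic group of order $p^n$. Hence $\alpha\mapsto t^\alpha$ extends from $\ZZ$ to a continuous homomorphism $\ZZ_p\to\ZZ/p[\![x]\!]^\times$.

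\begin{Lemma}\label{lemma_independent}
The series $t^\alpha$, $\alpha\in\ZZ_p$, are linearly independent over $\ZZ/p$.
\end{Lemma}
\begin{proof}
Finitely many distinct exponents remain distinct modulo $p^n$ for large $n$. The corresponding series then map to distinct members of the basis $1,t,\dots,t^{p^n-1}$ of \eqref{eq_quotient}.
\end{proof}

So the $\ZZ/p$-span $R$ of the series $t^\alpha$ is the group algebra of the discrete group $\ZZ_p$. Let $K\subseteq\ZZ/p(\!(x)\!)$ be its field of fractions. The automorphism $t^\alpha\mapsto t^{-\alpha}$ of $R$ extends to an automorphism of $K$, which we denote by $r\mapsto\bar r$.

\begin{Proposition}\label{proposition_f}
The series $f=\sum_{n\geq 0}x^{p^n}$ does not belong to $K$.
\end{Proposition}
\begin{proof}
We apply the standard degree argument to the Artin--Schreier equation
$$f-f^p=t-1.$$
Choose a total order on the group $\ZZ_p$ which is compatible with addition, for example the lexicographic order given by an ordered $\QQ$-basis of $\QQ_p$. Reversing it if necessary, assume that $1>0$. For nonzero $r\in R$, let $\deg r\in\ZZ_p$ be the largest $\alpha$ such that $t^\alpha$ occurs in $r$. As for polynomials, $\deg(rs)=\deg r+\deg s$, so $\deg$ extends to a homomorphism $K^\times\to\ZZ_p$. Moreover, $\deg(r-s)\leq\max(\deg r,\deg s)$ for distinct $r,s\in K^\times$, with equality if $\deg r\neq\deg s$. This is clear in $R$, and follows in $K$ by clearing denominators.

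Suppose that $f\in K$. Then $\deg(f-f^p)=\deg(t-1)=1>0$, which forces $\deg f>0$. Hence $\deg f^p>\deg f$, and
$$1=\deg(f-f^p)=p\deg f.$$
This is impossible, because $1\notin p\ZZ_p$.
\end{proof}

\section{Lamplighter pro-$p$-group and a central extension}

In this section $G$ is the free pro-$p$-group with basis $a,b$. The \emph{lamplighter pro-$p$-group} is the matrix group
$$\mathcal L=\left\{\begin{pmatrix}t^\alpha&r\\0&1\end{pmatrix}\ \middle|\ \alpha\in\ZZ_p,\ r\in\ZZ/p[\![x]\!]\right\}.$$
It is the inverse limit of its reductions modulo $x^{p^n}$, which are finite $p$-groups. So there is a continuous homomorphism $G\to\mathcal L$,
$$g\mapsto\begin{pmatrix}\chi(g)&d(g)\\0&1\end{pmatrix},
\qquad\text{with}\qquad
a\mapsto\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
b\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Here $\chi:G\to K^\times$ is a homomorphism, $\overline{\chi(g)}=\chi(g)^{-1}$, and $d(gh)=d(g)+\chi(g)d(h)$. Let $N$ be the kernel of $\chi$.

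\begin{Lemma}\label{lemma_delta}
There are a map $\delta:G\to K$ and elements $v_\alpha\in N$, $\alpha\in\ZZ_p$, such that
$$\delta(gh)=\delta(g)+\chi(g)\delta(h),\qquad \delta(a)=\delta(b)=0,\qquad \delta(v_\alpha)=t^\alpha.$$
\end{Lemma}
\begin{proof}
On the compact group $N$ the map $d$ is a continuous homomorphism, and $d(ghg^{-1})=\chi(g)d(h)$ for $g\in G$, $h\in N$. So $d(N)$ is a closed additive subgroup of $\ZZ/p[\![x]\!]$ containing all the elements $d(a^iba^{-i})=t^i$. It therefore contains all polynomials, and hence all power series. Choose $v\in N$ with $d(v)=f$ and put $v_\alpha=a^\alpha va^{-\alpha}$. Then $d(v_\alpha)=t^\alpha f$.

By Proposition \ref{proposition_f}, the series $1$ and $f$ are linearly independent over $K$. Hence there is a $K$-linear map $\lambda:\ZZ/p(\!(x)\!)\to K$ with $\lambda(1)=0$ and $\lambda(f)=1$. Since $\chi$ takes values in $K$, the map $\delta=\lambda\circ d$ has the required properties.
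\end{proof}

\begin{Theorem}\label{theorem_extension}
There is a central extension of discrete groups $K\mono E\epi G$, whose kernel is the additive group of $K$, such that $t^\alpha-t^{-\alpha}\in K\cap[E,E]$ for all $\alpha\in\ZZ_p$.
\end{Theorem}
\begin{proof}
Put $\delta^*(g)=\chi(g)\overline{\delta(g)}$. Since $\overline{\chi(g)}=\chi(g)^{-1}$, we have $\delta^*(gh)=\delta^*(g)\chi(h)+\delta^*(h)$. Consequently the matrices
$$M(g,z)=\begin{pmatrix}1&\delta^*(g)&z\\0&\chi(g)&\delta(g)\\0&0&1\end{pmatrix},\qquad g\in G,\ z\in K,$$
satisfy
$$M(g,z)\,M(h,z')=M\bigl(gh,\ z+z'+\delta^*(g)\delta(h)\bigr).$$
Also $M(1,z)=I+ze_{13}$, where the $e_{ij}$ are the matrix units, and this matrix commutes with every $M(h,z')$. It follows that
$$E=\{(g,M(g,z))\mid g\in G,\ z\in K\}$$
is a subgroup of $G\times {\rm GL}_3(K)$, and that the projection $E\epi G$ is a central extension. We identify its kernel with $K$ by $z\mapsto(1,I+ze_{13})$.

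Write $M_g=M(g,0)$ and $\tilde g=(g,M_g)\in E$. By Lemma \ref{lemma_delta},
$$M_a=\begin{pmatrix}1&0&0\\0&t&0\\0&0&1\end{pmatrix},\qquad M_b=I,\qquad
M_{v_\alpha}=\begin{pmatrix}1&t^{-\alpha}&0\\0&1&t^\alpha\\0&0&1\end{pmatrix}.$$
In particular, $[M_{v_0},M_{v_\alpha}]=I+(t^\alpha-t^{-\alpha})e_{13}$.

Fix $\alpha$. By Lemma \ref{lemma_commutators} we have $[v_0,v_\alpha]=[u,a][w,b]$ for some $u,w\in G$. Hence
$$[\tilde v_0,\tilde v_\alpha]=z\cdot[\tilde u,\tilde a][\tilde w,\tilde b]\qquad\text{for some } z\in K\cap[E,E].$$
Compare the matrix components of the two sides. Since $M_b=I$, we get
$$[M_u,M_a]=I+ye_{13},\qquad\text{where } y=t^\alpha-t^{-\alpha}-z.$$
Multiply on the right by $M_a=I+xe_{22}$ and subtract $I$. This gives
$$M_u\,(xe_{22})\,M_u^{-1}=xe_{22}+ye_{13}.$$
The left side has rank one, while the right side has rank two unless $y=0$. So $y=0$, that is, $t^\alpha-t^{-\alpha}=z\in K\cap[E,E]$.
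\end{proof}

\section{Proof of Main Theorem}

Let $G$ be the free pro-$p$-group of rank two. The series $t^\alpha$ are distinct by Lemma \ref{lemma_independent}, and an equation $X-X^{-1}=z$ has at most two solutions in the field $K$. So $t^\alpha-t^{-\alpha}$ takes $2^{\aleph_0}$ values as $\alpha$ runs over $\ZZ_p$. Theorem \ref{theorem_extension} and Lemma \ref{lemma_extension} now give $|H_2(G,\ZZ/p)|\geq 2^{\aleph_0}$.

If $F$ has any finite rank $\geq 2$, then $G$ is a retract of $\hat F_p$, so $H_2(G,\ZZ/p)$ embeds in $H_2(\hat F_p,\ZZ/p)$. The latter group is therefore uncountable. Its cardinality is exactly $2^{\aleph_0}$, since the bar complex of $\hat F_p$ has only $2^{\aleph_0}$ chains. \qed

\end{document}
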